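# A short proof of tightness for branching random walk in random environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kriechbaum proved that the maximum of a branching random walk with i.i.d. branching rates, centred at its quenched mean, is tight along deterministic sequences of times of density arbitrarily close to one. We prove this in under a page, for every stationary environment. The idea is to follow one tagged particle for a fixed time. Its law does not depend on the environment, so the error term that occupies most of the original proof averages to zero. In a separate section we remove both the stationarity assumption and the subsequence.

## 1. Results

Fix $0<a\le b<\infty$ and an environment $\xi:\mathbb Z\to[a,b]$. Start with one particle at $x$. Particles move independently as continuous-time simple random walks with jump rate one, and a particle at $y$ splits in two at rate $\xi(y)$. Write $P_x^\xi$ and $E_x^\xi$ for the *quenched* law and expectation. Let $X_v(t)$ be the positions of the particles at time $t$, and let $M_t=\max_v X_v(t)$.

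If $\xi$ is random, $\mathbb E$ denotes the average over $\xi$, and the *annealed* law is $\mathbb E P_0^\xi$.

**Theorem 1.** *Let $\xi$ be a stationary sequence with values in $[a,b]$. Fix $L\in\mathbb N$, $\eta\in[0,1/L)$ and $\delta>0$. There is a deterministic sequence $t_1<t_2<\cdots$ in $\eta+\mathbb N/L$ such that*

$$
t_k\le\eta+\frac{(1+\delta)k}{L}\quad\text{for all }k,
\qquad
\sup_k\ \mathbb E\,E_0^\xi\big|M_{t_k}-E_0^\xi M_{t_k}\big|<\infty .
$$

*In particular, $\limsup_k t_k/k\le(1+\delta)/L$, and $(M_{t_k}-E_0^\xi M_{t_k})_k$ is tight under the annealed law.*

For i.i.d. $\xi$, the last sentence is the main theorem of Kriechbaum [8, Theorem 1].

### Previous results

Černý and Drewitz [3] asked whether the recentred maximum is tight. Kriechbaum [8] proved the result above, and a quenched version in which the subsequence depends on $\xi$. Three later papers remove the subsequence by more elaborate methods.

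- Černý, Drewitz and Oswald [4] proved quenched tightness around the median for the Brownian analogue, under a condition on the asymptotic speed. They use a Sturmian principle and tilted measures.
- Kriechbaum [9] proved annealed tightness around an explicit centring, for i.i.d. environments under the corresponding speed condition. He uses barrier estimates and strong Gaussian approximation.
- Černý and Dalessi [2] proved quenched tightness around the median for almost every i.i.d. environment, with no speed condition. They use a discrete zero-crossing theorem and tilted measures.

These theorems are not stated for centring at the mean. To my knowledge, the proof in [8] has remained the simplest proof of its main theorem.

### What is new

The main contribution is the proof of Theorem 1, which is contained entirely in Section 2.

Like [8], it uses the comparison of two independent copies due to Dekking and Host [5], and the selection of good times due to Bolthausen, Deuschel and Zeitouni [1]. Mallein and Miłoś [10, Appendix A.2] combined such an argument with stationarity for environments that vary in time.

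The difference from [8] is where the process is stopped. There it is stopped at the first jump or split, truncated at time $1/L$. The probability that the jump comes first depends on $\xi(0)$, which leaves an error term comparing maxima started from different sites. Controlling this term takes a coupling, exponential tails for hitting times, and the intersection of a growing family of sets of good times. We stop at a deterministic time and follow a tagged particle through its splits. The corresponding term then has mean exactly zero, and none of those steps is needed.

Section 3 is not used for Theorem 1. It extends the argument to the following statement, which I have not found in the literature.

**Theorem 2.** *There is a constant $C(a,b)$ such that, for every $\xi:\mathbb Z\to[a,b]$ and every $t\ge0$,*

$$
E_0^\xi\big|M_t-E_0^\xi M_t\big|\le C(a,b).
$$

By Markov's inequality, this contains both theorems of [8] and the tightness theorem of [2].

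## 2. Proof of Theorem 1

At each split, call one of the two particles the parent and the other its child. The initial particle, the *founder*, then lives forever. Its position $S_t$ is a simple random walk **whose law does not depend on $\xi$**. Let $p_t$ be the law of $S_t-S_0$, and put

$$
h=1/L,\qquad \beta=b+1,\qquad g_x(t)=E_x^\xi M_t-x,\qquad D(t)=E_0^\xi\big|M_t-E_0^\xi M_t\big| .
$$

**Step 1: linear growth.** The standard first-moment (many-to-one) formula gives

$$
E_x^\xi\sum_v e^{X_v(t)-x}
=E_x^\xi\Big[e^{\int_0^t\xi(S_s)\,ds}\,e^{S_t-x}\Big]
\le e^{(b+\cosh 1-1)t}\le e^{\beta t}. \tag{1}
$$

Since $S_t\le M_t\le\log\sum_v e^{X_v(t)}$, the maximum is integrable, and Jensen's inequality gives

$$
0\le g_x(t)\le\beta t. \tag{2}
$$

**Step 2: two copies.** Start at $0$. Let $A$ be the event that, at time $h$, the founder and its first child are both at $0$. This occurs if the founder gives birth and does not jump during $[0,h]$, and the child does not jump during the first $h$ units of its life. Hence

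$$
P_0^\xi(A)\ge c:=e^{-2h}(1-e^{-ah})>0 .
$$

Each particle alive at time $h$ starts its own branching random walk. Let $U$ be the maximum at time $h+t$ of the one started by the founder. On $A$, let $U'$ be the same quantity for the first child. Then

$$
M_{t+h}\ge U+\mathbf 1_A\,(U'-U)^+ . \tag{3}
$$

Condition on the history up to time $h$. The conditional mean of $U$ is $S_h+g_{S_h}(t)$. On $A$, the variables $U,U'$ are conditionally independent copies of $M_t$ under $P_0^\xi$. So on $A$, by Jensen's inequality in $U$, the conditional mean of $(U'-U)^+$ is at least $E_0^\xi(M_t-E_0^\xi M_t)^+=D(t)/2$. Since $S_h$ has mean zero, taking expectations in (3) gives

$$
g_0(t+h)\ge\sum_y p_h(y)\,g_y(t)+\frac c2\,D(t). \tag{4}
$$

**Step 3: average over the environment.** The quantity $g_y(t)$ is $g_0(t)$ evaluated in the shifted environment $\xi(y+\cdot)$. By stationarity, $\mu(t):=\mathbb E\,g_y(t)$ does not depend on $y$. The weights $p_h(y)$ are deterministic and sum to one, so (4) yields

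$$
\frac c2\,\mathbb E D(t)\le\mu(t+h)-\mu(t). \tag{5}
$$

**Step 4: telescope.** By (5), (2) and $\eta<h$, for every $n\ge1$,

$$
\sum_{j=1}^n\mathbb E D(\eta+jh)\le\frac2c\,\mu\big(\eta+(n+1)h\big)\le Cn,
\qquad C:=\frac{6\beta h}{c}.
$$

Call $j$ *good* if $\mathbb E D(\eta+jh)\le C(1+\delta)/\delta$. At most $n\delta/(1+\delta)$ of the indices $1,\dots,n$ are not good, so at least $n/(1+\delta)$ are good. Let $j_1<j_2<\cdots$ be the good indices. Taking $n=j_k$ gives $j_k\le(1+\delta)k$.

The deterministic times $t_k=\eta+j_kh$ therefore satisfy both bounds in Theorem 1. Tightness follows from Markov's inequality. ∎

## 3. Complement: every environment and every time

We now prove Theorem 2. Fix any $\xi:\mathbb Z\to[a,b]$ and drop it from the notation. We need a substitute for Step 3 and a bound on the increments of $g_x$.

### 3.1 A substitute for stationarity

The gain $(U'-U)^+$ in (3) can be used to steer the tagged particle towards the origin. We can then average over the starting point instead of the environment.

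We use Foster's criterion [6]: an irreducible Markov kernel $Q$ on a countable set is positive recurrent if some function $\phi\ge0$ satisfies $Q\phi<\infty$ everywhere and $Q\phi\le\phi-1$ outside a finite set.

**Lemma 3.** *For every $h>0$ there are a constant $\gamma>0$ and a probability measure $\pi$ on $\mathbb Z$, depending only on $a$ and $h$, such that for all $t\ge 0$*

$$
\gamma D(t)\le\sum_x\pi(x)\big(g_x(t+h)-g_x(t)\big).
$$

*Proof.* Put $x^*=x-\operatorname{sgn}x$, where $\operatorname{sgn}0=0$. Repeat Step 2 starting from $x$, with $A$ now the event that at time $h$ the founder is at $x$ and its first child is at $x^*$. By requiring that the founder stay put and give birth before time $h/2$, we get

$$
P_x(A)\ge\kappa:=e^{-h}(1-e^{-ah/2})\min\{p_s(j):h/2\le s\le h,\ |j|\le1\}.
$$

Note that $0<\kappa<e^{-h}\le p_h(0)$.

On $A$, the conditional mean of $(U'-U)^+$ is nonnegative. It is also at least that of $U'-U$, which is $g_{x^*}(t)-g_x(t)-\operatorname{sgn}x$. For $x=0$ it is at least $D(t)/2$, as before. Thus (3) gives

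$$
g_x(t+h)\ge\sum_yQ(x,y)g_y(t)-\kappa\operatorname{sgn}x+\frac\kappa2D(t)\mathbf 1_{\{x=0\}}, \tag{6}
$$

where

$$
Q(x,y)=p_h(y-x)+\kappa\big(\mathbf 1_{\{y=x^*\}}-\mathbf 1_{\{y=x\}}\big).
$$

This is a Markov kernel with strictly positive entries. For $\phi(x)=x^2$ we have $Q\phi(0)=h$, and

$$
Q\phi(x)-\phi(x)=h+\kappa(1-2|x|)\qquad(x\ne0).
$$

By Foster's criterion, $Q$ has a unique invariant probability measure $\pi$, and $\pi(0)>0$. By uniqueness, $\pi(-x)=\pi(x)$.

Sum (6) against $\pi$; the sums converge by (2). The sign term vanishes, and the lemma follows with $\gamma=\kappa\pi(0)/2$. ∎

Step 4, with Lemma 3 in place of (5), already proves the quenched subsequential theorem [8, Theorem 2], for every environment.

### 3.2 The rightmost site holds few particles

Let $R_t$ be the number of particles at $M_t$ at time $t$.

**Lemma 4.** *For all $x$ and $t\ge0$, we have $E_xR_t\le K:=\max(e^b,\,100\beta+1)$.*

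*Proof of Theorem 2, given Lemma 4.* The maximum increases only when one of the rightmost particles jumps to the right. At time $s$ this happens at rate $R_s/2$, and the increase is one. Hence

$$
g_x(t+1)-g_x(t)\le\frac12\int_t^{t+1}E_xR_s\,ds\le \frac K2 .
$$

Lemma 3 with $h=1$ gives $D(t)\le K/(2\gamma)$. ∎

To prove Lemma 4 we move the starting point far to the left, where first moments are accurate. This strategy comes from [4] and [2]. We justify the move by the path-switching argument of Karlin and McGregor [7], and we replace tilted measures by a power-series estimate.

*Proof of Lemma 4.* By shifting $\xi$, it suffices to bound $E_0R_t$. For $t\le1$ the expected total population is at most $e^b$. So fix $t\ge1$ and put

$$
d=\lceil(20\beta+1)t\rceil .
$$

Let $\Delta\phi(y)=\frac12\phi(y-1)+\frac12\phi(y+1)-\phi(y)$. The expected number of particles at $z$ at time $s$, starting from $y$, is $G_s(y,z)$, where $G_s=e^{s(\Delta+\xi)}$. Let $Z_x$ be the number of particles in $[x,\infty)$ at time $t$, and put

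$$
n_x(s,y)=\sum_{z\ge x}G_s(y,z),\qquad\text{so that}\qquad E_yZ_x=n_x(t,y).
$$

Fix $x\le d$. Let $\Psi_s(y,z)$ be the $P_y$-expected number of particles $v$ at time $s$ such that $v$ is at $z$ and all other particles are strictly to the left of $x$. Write $\Psi=\Psi_t$. Then

$$
\Psi(y,x-1)=E_y[R_t;\,M_t=x-1],
\qquad
\Psi(y,x)=P_y(Z_x=1,\ Z_{x+1}=0)\le P_y(M_t=x).
$$

We will show that

$$
\Psi(0,x-1)\le100\beta\,\Psi(0,x). \tag{7}
$$

This suffices. It gives $E_0[R_t;M_t=x-1]\le100\beta P_0(M_t=x)$, and summing over $x\le d$ yields $E_0[R_t;M_t<d]\le100\beta$. By (1), the remaining part satisfies

$$
E_0[R_t;M_t\ge d]\le E_0Z_d\le e^{\beta t-d}\le1 .
$$

**(a) Moving the starting point.** After a split of the initial particle, $v$ belongs to one of the two families, and the other family must end to the left of $x$. Conditioning on the first event therefore gives

$$
\partial_s\Psi_s(\cdot,z)=(\Delta+W_s)\Psi_s(\cdot,z),
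\qquad
W_s(y)=\xi(y)\big(2P_y(M_s<x)-1\big),
$$

with $\Psi_0(y,z)=\mathbf 1_{\{y=z\}}$. Since $|W_s|\le b$ and $0\le\Psi_s\le e^{bs}$, the Feynman–Kac formula applies:

$$
\Psi(y,z)=E_y\Big[e^{\int_0^tW_{t-s}(S_s)\,ds};\ S_t=z\Big].
$$

From now on let $y=x-d\le0$. Take independent walks started at $y$ and $0$. If they end at $x$ and $x-1$ respectively, they must meet, because they take unit steps and almost surely never jump simultaneously. Exchange their paths after the first meeting. This preserves their joint law and the product of their exponential weights, and it exchanges their endpoints. Hence

$$
\Psi(y,x)\,\Psi(0,x-1)\le\Psi(y,x-1)\,\Psi(0,x).
$$

Abbreviate $n_z(s)=n_z(s,y)$. Since $\Psi(y,x-1)\le G_t(y,x-1)$ and $n_x(t)>0$, inequality (7) will follow from

$$
G_t(y,x-1)\le50\beta\,n_x(t)
\qquad\text{and}\qquad
\Psi(y,x)\ge\tfrac12n_x(t). \tag{8}
$$

**(b) First moments.** For $r>0$, $z\in\mathbb Z$ and $j=(x-z)^+$,

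$$
e^{-r}\frac{(r/2)^j}{j!}\le n_x(r,z)\le e^{br}\frac{(r/2)^j}{j!}. \tag{9}
$$

The left side is the probability that the founder makes exactly $j$ jumps, all to the right. For the right side, use $n_x(r,z)\le e^{br}P_z(S_r\ge x)$. The number $J$ of right jumps is Poisson with mean $r/2$, so $P(J\ge j)\le E\binom Jj=(r/2)^j/j!$.

The matrix $I+\Delta+\xi$ is nonnegative and tridiagonal, and $x-y=d$. Therefore

$$
f(s):=e^sn_x(s)=\sum_{k\ge d}\alpha_ks^k\qquad\text{with all }\alpha_k\ge0 .
$$

It follows that $f'(s)\ge(d/s)f(s)$. The same reasoning applies to $n_{x+1}$. By the choice of $d$,

$$
n_x'\ge20\beta\,n_x,\qquad n_{x+1}'\ge20\beta\,n_{x+1}\qquad\text{on }(0,t]. \tag{10}
$$

For an upper bound, apply Jensen's inequality to $k\mapsto e^k$ with weights $\alpha_kt^k/f(t)$, and then use (9):

$$
\frac{tf'(t)}{f(t)}\le\log\frac{f(et)}{f(t)}\le e\beta t+d\le25\beta t .
$$

The last step uses $t\ge1$ and $\beta\ge1$. Thus $n_x'(t)+n_x(t)\le25\beta\,n_x(t)$.

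The forward equation reads

$$
n_z'(t)=\tfrac12G_t(y,z-1)-\tfrac12G_t(y,z)+\sum_{w\ge z}\xi(w)G_t(y,w).
$$

For $z=x$ it gives $G_t(y,x-1)\le2n_x'(t)+n_x(t)\le50\beta\,n_x(t)$, which is the first half of (8). For $z=x+1$ it gives $n_{x+1}'(t)\le\beta\,n_x(t)$. By (10), this implies

$$
n_{x+1}(t)\le n_x(t)/20. \tag{11}
$$

**(c) Second moment.** By (9), for every $z$, with $j=(x-z)^+$,

$$
n_x(r,z)^2\le e^{2br}\,\frac{r^j}{j!}\,\frac{(r/4)^j}{j!}
\le e^{2br}\,e^{r}\,e^{r/2}\,n_x(r/2,z)\le e^{2\beta r}\,n_x(r/2,z).
$$

Count ordered pairs of particles according to the time $t-r$ and the site $z$ at which their ancestral lines split (the many-to-two formula). The last display, the semigroup property and (10) give

$$
\begin{aligned}
E_y[Z_x(Z_x-1)]
&=2\int_0^t\sum_zG_{t-r}(y,z)\,\xi(z)\,n_x(r,z)^2\,dr\\
&\le2b\int_0^te^{2\beta r}\,n_x(t-r/2)\,dr\\
&\le2b\,n_x(t)\int_0^\infty e^{-8\beta r}\,dr\ \le\ \tfrac14n_x(t).
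\end{aligned}
$$

Every integer $Z\ge0$ satisfies $\mathbf 1_{\{Z=1\}}\ge Z-Z(Z-1)$. Together with (11), this gives

$$
\Psi(y,x)\ge P_y(Z_x=1)-E_yZ_{x+1}\ge\Big(1-\frac14-\frac1{20}\Big)n_x(t)\ge\frac12n_x(t).
$$

This is the second half of (8), and the proof is complete. ∎
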